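# The optimal Berry–Esseen bound for linear spectral statistics of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=n^{-1}T^{1/2}XX^*T^{1/2}$, where $X$ is a $p\times n$ matrix with i.i.d. entries and $p/n$ is bounded. Cui, Hu, Bai and Hu proved that the central limit theorem for $\operatorname{tr}f(B)$ holds at rate $O(n^{-1/2+\epsilon})$ in Kolmogorov distance. They assumed ten moments, a Gaussian fourth moment and an analytic $f$. We prove the rate $O(n^{-1})$ under six moments, with an arbitrary fourth moment and a smooth $f$. Under $q\in[4,6)$ moments we obtain $o(n^{2-q/2})$. Neither the rate $n^{-1}$ nor the moment exponents can be improved.

## 1. Introduction

### 1.1 Setting

Let $X=(x_{ij})$ be a $p\times n$ matrix of independent copies of a variable $x$ with $\mathbb Ex=0$ and $\mathbb E|x|^2=1$. Let $T\ge0$ be a deterministic Hermitian $p\times p$ matrix, and put $B=n^{-1}T^{1/2}XX^*T^{1/2}$. We treat two cases:

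- the *real case*: $x$ and $T$ are real, and we set $\alpha=1$;
- the *complex case*: $\mathbb Ex^2=0$, and we set $\alpha=0$.

Write $M_q=\mathbb E|x|^q$ and $\kappa=M_4-2-\alpha$.

For $z\in\mathbb C^+$, the equation
$$z=-\frac1m+\frac1n\operatorname{tr}T(I+mT)^{-1}\tag{1}$$
has a unique solution $m=m(z)\in\mathbb C^+$. It is the Stieltjes transform of a probability measure $\underline F=(1-\frac pn)\delta_0+\frac pnF$ on $[0,\infty)$, where $F$ is the deformed Marchenko–Pastur law [16]. Set $m(\bar z)=\overline{m(z)}$. We study
$$W=\operatorname{tr}f(B)-p\int f\,dF .$$
For a real random variable $V$, let $\Delta(V)=\sup_t|\mathbb P(V\le t)-\Phi(t)|$, where $\Phi$ is the standard normal distribution function.

### 1.2 Previous results

Bai and Silverstein [2] proved that $W$ is asymptotically Gaussian when $f$ is analytic and $\kappa=0$. Pan and Zhou [15] and Najim and Yao [14] treated $\kappa\neq0$.

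To my knowledge, the best rate for this model is due to Cui, Hu, Bai and Hu [8]. With the Bai–Silverstein mean $\mu$ and variance $\sigma^2$, they prove
$$\Delta\big((W-\mu)/\sigma\big)=O(n^{-1/2+\epsilon})\quad\text{for every }\epsilon>0,$$
assuming $M_{10}<\infty$, $\kappa=0$ and $f$ analytic. Earlier, Berezin and Bufetov [4] obtained $O(n^{-1/5})$ for the Laguerre unitary ensemble.

Faster rates are known for special entry laws and for other models.

- Chatterjee's second order Poincaré inequality [6] gives total variation bounds, with the exact mean and variance, which reach order $n^{-1}$ for instance for Gaussian entries. The entries must be smooth Lipschitz images of Gaussians, so discrete and heavy-tailed laws are excluded.
- Optimal rates are known for Gaussian ensembles and $\beta$-ensembles [1, 9, 13].
- For Wigner matrices with all moments finite, Bao and He [3] obtain $n^{-1/2+\epsilon}$ or $n^{-1+\epsilon}$, depending on $f$ and the diagonal entries.

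### 1.3 New results

Subscripts $1,2$ denote evaluation at $z_1,z_2$. Put
$$S(z)=mT(I+mT)^{-1},\qquad \mathfrak a(z_1,z_2)=\frac1n\operatorname{tr}S_1S_2 .$$
Subtracting two instances of (1) gives
$$(1-\mathfrak a)\,\frac{m_1-m_2}{z_1-z_2}=m_1m_2,\tag{2}$$
where divided differences are derivatives if $z_1=z_2$. In particular $\mathfrak a\ne1$. Define
$$\beta(z)=\alpha\frac{m'^2}{m}\frac1n\operatorname{tr}T^2(I+mT)^{-3}+\frac\kappa n\sum_iS_{ii}S'_{ii},$$
$$\Gamma(z_1,z_2)=-(1+\alpha)\frac{\partial_{z_1}\mathfrak a}{1-\mathfrak a}-\frac\kappa n\sum_iS'_{ii}(z_1)S_{ii}(z_2).$$
For compactly supported $\phi$ and for $h$ holomorphic off $\mathbb R$, let
$$\langle\phi,h\rangle=\lim_{\eta\downarrow0}\frac1{2\pi\mathrm i}\int\phi(t)\,[h(t+\mathrm i\eta)-h(t-\mathrm i\eta)]\,dt .$$
The mean and variance are
$$\mu=\langle f,\beta\rangle,\qquad\sigma^2=\langle f\otimes f',\Gamma\rangle ,$$
where $f$ is paired with $z_1$ and $f'$ with $z_2$. The limits exist for the test functions below (Section 3.1), and they are real by conjugation symmetry.

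**Theorem 1.** There is an absolute integer $k_0$ with the following property. Let $L\ge1$ and suppose that $p\le Ln$, $\|T\|\le L$ and $M_4\le L$. Let $f$ be real, supported in $[-L,L]$, with $\|f\|_{C^{k_0}}\le L$. If $\sigma^2>0$, then
$$\Delta\Big(\frac{W-\mu}\sigma\Big)\le\frac{C_L}{\sigma^3}\,\mathbb E\Big[|x|^4\min\Big(1,\frac{|x|^2}n\Big)\Big]\le\frac{C_L\,\mathbb E|x|^6}{\sigma^3\,n}.$$

Now take the asymptotic setting of [2, 8]. Let $p/n\to y\in(0,\infty)$, let $\|T\|$ be bounded, and put
$$\mathcal I=\Big[\liminf\lambda_{\min}(T)\,1_{\{y<1\}}(1-\sqrt y)^2,\ \limsup\|T\|(1+\sqrt y)^2\Big].$$
Let $f$ be a fixed real measurable function that is $C^{k_0}$ in a neighbourhood of $\mathcal I$. Define $\mu,\sigma^2$ using $\chi f$, where $\chi$ is a smooth cutoff supported in that neighbourhood and equal to $1$ near $\mathcal I$.

**Corollary 2.** Suppose that $\liminf\sigma^2>0$ and $M_q<\infty$ for some $q\in[4,6]$. (The law of $x$ may depend on $n$ if $|x|^q$ is uniformly integrable.) Then
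$$\Delta\Big(\frac{W-\mu}\sigma\Big)=\begin{cases}O(n^{-1}),&q=6,\\ o(n^{2-q/2}),&4\le q<6.\end{cases}$$
If $f$ is analytic near $\mathcal I$, then for large $n$, with contours around $\mathcal I$,
$$\begin{aligned}\mu&=-\frac1{2\pi\mathrm i}\oint f\beta\,dz,\\ \sigma^2&=\frac1{4\pi^2}\oint\!\!\oint f'(z_1)f'(z_2)\Big[(1+\alpha)\log(1-\mathfrak a)-\frac\kappa n\sum_iS_{ii}(z_1)S_{ii}(z_2)\Big]dz_1dz_2 .\end{aligned}\tag{3}$$

We have $m'=m^2/(1-\mathfrak a(z,z))$ and $-\log(1-\mathfrak a)=\mathfrak a\int_0^1(1-t\mathfrak a)^{-1}dt$. So for $\kappa=0$, (3) is exactly the centring and scaling of [8], and Corollary 2 improves both parts of their main theorem from $n^{-1/2+\epsilon}$ to $n^{-1}$. Five moments already give $o(n^{-1/2})$.

That $\sigma^2$ is of order one is also used in [8, Section 4.1]. The condition cannot be dropped: for a rank-one projection $T$, real Gaussian entries and $f(\lambda)=\lambda$, the statistic is a standardised $\chi^2_n$ variable, whose rate is $n^{-1/2}$.

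**Proposition 3 (sharpness).** Let $p=n$, $T=I$ and $f(\lambda)=\lambda$. Let $x$ have a fixed law with $1<M_4<\infty$, and put $\Delta_n=\Delta((W-\mu)/\sigma)$.

1. If $x$ is real Gaussian, then $n\Delta_n\to1/(3\sqrt\pi)$.
2. If $\Delta_n=O(n^{-\theta})$ for some $\theta>0$, then $M_q<\infty$ for all $0<q<4+2\theta$.

I have not tried to optimise $k_0$.

### 1.4 Method

We apply Stein's method to the $pn$ entries rather than to the $n$ columns. Each entry changes $W$ by about $1/n$, which is the source of the rate. We write $W-\mu$ and $\sigma^2$, up to $O(1/n)$ in $L^1$, as sums of explicit one-entry terms. Lemma 4 converts this into a Kolmogorov bound without loss.

Several ingredients are borrowed. The one-entry terms are modelled on the cumulant expansion of [11], and the block resolvent is that of [12]. Estimates polynomial in $1/|\operatorname{Im}z|$, and the stability argument in Lemma 8, follow [10]. Absorbing a small multiple of the Kolmogorov distance is a standard device in Stein's method, also used in [8].

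## 2. A normal approximation lemma

Let $(x_e)$ be a finite family of independent copies of a bounded variable $x$ with $\mathbb E|x|^2=1$. Let $\mathbb E_e$ denote integration over $x_e$ alone. In this section all variables are bounded functions of the family, and $W$ is any real such variable.

**Lemma 4.** Let $h>0$. For each $e$, let $W_e\in\mathbb R$ and $Y_e\ge1$ not depend on $x_e$, and let $\xi_e,\tau_e$ be complex variables. With $d_e=h(1+|x_e|)^2Y_e$, suppose that
$$|W-W_e|\le d_e,\qquad|\xi_e|\le d_e,\qquad|\tau_e|\le d_e^2 .$$
Put $\Sigma=h^2\sum_eY_e^4$ and
$$r=\mathbb E\Big|W-\sum_e\xi_e\Big|+\mathbb E\Big|1-\sum_e\tau_e\Big|+\sum_e\mathbb E|\mathbb E_e\xi_e|+\sum_e\mathbb E\big|\mathbb E_e[\xi_e(W-W_e)-\tau_e]\big| .$$
Then, for every $K>0$ and with an absolute constant $C$,
$$\Delta(W)\le C\big(r+KhM_6+M_4\,\mathbb E(\Sigma-K)_+\big).$$

*Proof.* Write $d=\Delta(W)$ and fix $\theta>0$.

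*Step 1: smoothing.* Let $\varphi_t$ be the bounded solution of $\varphi_t'(w)-w\varphi_t(w)=1_{\{w\le t\}}-\Phi(t)$. By [7, Lemma 2.3], $|\varphi_t|\le1$, $|\varphi_t'|\le1$, and $w\varphi_t(w)$ is increasing with oscillation at most $1$. Hence the variation measure $\lambda$ of $\varphi'_t$ has mass at most $2$.

Put $\varphi(w)=\int_0^1\varphi_t(w+\theta u)\,du$. Then
$$\Big|\varphi'(w)-w\varphi(w)-\int_0^11_{\{w+\theta u\le t\}}\,du+\Phi(t)\Big|\le\theta .$$
The integral lies between $1_{\{w\le t-\theta\}}$ and $1_{\{w\le t\}}$, so
$$d\le2\theta+\sup_t\big|\mathbb E[W\varphi(W)-\varphi'(W)]\big|.\tag{4}$$
The function $\varphi'$ is Lipschitz, and $|\varphi''(w)|\le\psi(w):=\lambda([w,w+\theta])/\theta$ almost everywhere. The variable $W$ lies in a given interval of length $\theta$ with probability at most $\theta+2d$. Therefore
$$\int\psi\le2,\qquad\sup_s\mathbb E\psi(W+s)\le2+4d/\theta.\tag{5}$$

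*Step 2: expansion.* Taylor's formula gives
$$\xi_e\varphi(W)-\tau_e\varphi'(W)=\xi_e\varphi(W_e)+[\xi_e(W-W_e)-\tau_e]\varphi'(W_e)+\mathrm{err}_e,$$
where $|\mathrm{err}_e|\le2D_e$ and $D_e=d_e^2\int_{|s|\le d_e}\psi(W_e+s)\,ds$. Since $W_e$ does not depend on $x_e$,
$$\big|\mathbb E[W\varphi(W)-\varphi'(W)]\big|\le r+2\sum_e\mathbb ED_e.\tag{6}$$

*Step 3: the remainder.* Let $x'$ be a further independent copy of $x$, and put $v=(1+|x'|)^2$. Replacing $x_e$ by $x'$ in $D_e$ does not change its expectation. The resulting variable is independent of the event $\{|x_e|\le2\}$, which has probability at least $3/4$. On that event $|W-W_e|\le9hY_e$. Hence
$$\mathbb ED_e\le\frac43\,\mathbb E\Big[h^2v^2Y_e^2\int_{|s|\le10hvY_e}\psi(W+s)\,ds\Big].$$
Since $Y_e\ge1$,
$$h^2\sum_eY_e^21_{\{|s|\le10hvY_e\}}\le\Sigma\min\Big(1,\frac{(10hv)^2}{s^2}\Big)\le K\min\Big(1,\frac{(10hv)^2}{s^2}\Big)+(\Sigma-K)_+ .$$
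The minimum has integral $40hv$ in $s$, and $v$ is independent of $(W,\Sigma)$. So (5) yields
$$\sum_e\mathbb ED_e\le CKhM_6(1+d/\theta)+CM_4\,\mathbb E(\Sigma-K)_+ .$$
Insert this in (6) and (4). Take $\theta$ to be a large absolute multiple of $KhM_6$, so that the coefficient of $d$ on the right is at most $1/2$. ∎

## 3. One-entry expansions

In Sections 3–5 and 6.1 we assume the hypotheses of Theorem 1, and also
$$n\ge2,\qquad|x|\le\sqrt n .\tag{7}$$
Thus $1\le M_6\le Ln$. Assumption (7) is removed in Section 6.2.

### 3.1 Conventions

Constants $C,c>0$ depend only on $L$. Spectral parameters are nonreal with $|z|\le L+2$, and $\eta=\min(1,|\operatorname{Im}z|)$. In Sections 3–5, $a\lesssim b$ and $a=O(b)$ mean $|a|\le C\eta^{-\ell}b$ for an absolute integer $\ell\geq1$. With two parameters, $\eta$ is replaced by $\eta_1\eta_2$. We write $O_1(b)$ for a random variable whose $L^1$ norm is $O(b)$.

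Only finitely many such estimates occur, and none involves $f$. Fix one $\ell$ valid for all of them, and set $k_0=2\ell+2$.

For $\phi\in\{f,f'\}$, let
$$\tilde\phi(t+\mathrm iu)=\chi_0(u)\sum_{k=0}^{2\ell}\phi^{(k)}(t)\frac{(\mathrm iu)^k}{k!},$$
where $\chi_0$ is a smooth even cutoff supported in $[-1,1]$ and equal to $1$ near $0$. Then $|\bar\partial\tilde\phi|\le C\eta^{2\ell}$.

If $h$ is holomorphic off $\mathbb R$ and grows at most like $\eta^{-\ell}$, Stokes' theorem in each half-plane gives the Helffer–Sjöstrand formula $\langle\phi,h\rangle=\pi^{-1}\int\bar\partial\tilde\phi\;h\,d^2z$. Let $\nu$ be the probability measure on $\mathcal D=\{|\operatorname{Re}z|\le L,\ 0<|\operatorname{Im}z|\le1\}$ with density proportional to $\eta^\ell$. Then
$$|\langle\phi,h\rangle|\le C\int\eta^\ell|h|\,d\nu,\qquad\langle\phi,(\lambda-\cdot)^{-1}\rangle=\phi(\lambda).\tag{8}$$
The two-variable version follows by iteration.

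### 3.2 The block resolvent

Let $\mathsf X=X/\sqrt n$, and define
$$G=(\mathsf X^*T\mathsf X-z)^{-1},\quad U=T\mathsf XG,\quad V=G\mathsf X^*T,\quad P=T\mathsf XG\mathsf X^*T-T,\quad\hat m=\tfrac1n\operatorname{tr}G .$$
The matrices $B$ and $\mathsf X^*T\mathsf X$ have the same nonzero eigenvalues, so $W=\langle f,n(\hat m-m)\rangle$. Also $V(z)=U(\bar z)^*$, and $V=U^{\mathsf T}$ in the real case.

With $Z=T^{1/2}\mathsf X$ and $D=\operatorname{diag}(T^{1/2},I_n)$,
$$R:=\begin{pmatrix}P&U\\V&G\end{pmatrix}=D\begin{pmatrix}-I&Z\\Z^*&-z\end{pmatrix}^{-1}D .$$
The singular value decomposition of $Z$ gives $\|R\|\lesssim1$ for every matrix $X$. If $\tilde R$ corresponds to $\mathsf X+H$, the resolvent identity reads
$$\tilde R-R=-R\mathcal J\tilde R=-\tilde R\mathcal JR,\qquad\mathcal J=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}.\tag{9}$$

The Stieltjes transform $m_\circ$ of any probability measure on $[0,\infty)$ satisfies $\operatorname{Im}(zm_\circ)\ge0$ on $\mathbb C^+$. Thus $|z+zm_\circ t|\ge\eta$ for $t\ge0$, and
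$$\|(I+m_\circ T)^{-1}\|\le|z|/\eta.\tag{10}$$
By (1), (2) and (10), the quantities $m,m',1/m,\beta,\Gamma$ are all $O(1)$. In particular $\sigma\le C$.

Below, $A$ denotes a deterministic $p\times p$ matrix with $\|A\|\lesssim1$.

Let $\mathsf x_j$ be the $j$th column of $\mathsf X$, and let the superscript $(j)$ mean that this column is set to zero. Since $U^{(j)}\mathbf e_j=0$, (9) gives
$$U\mathbf e_j=-G_{jj}P^{(j)}\mathsf x_j.\tag{11}$$
The matrix $P^{(j)}$ is independent of $\mathsf x_j$. The Marcinkiewicz–Zygmund inequality therefore gives
$$\mathbb E|(AU)_{ij}|^q+\mathbb E|V_{ji}|^q\lesssim M_q\,n^{-q/2},\qquad q=4,6.\tag{12}$$

### 3.3 The one-entry terms

Fix $e=(i,j)$. Put $s=s_e=x_e/\sqrt n$ and $\gamma=\mathbb E[|x|^2x]$. Abbreviate
$$\hat a=(AP)_{ii},\quad\hat b=P_{ii},\quad\hat g=G_{jj},\quad\hat w=(AU)_{ij},\quad\hat u=U_{ij},\quad\hat v=V_{ji}.$$
Let $R^e$ be $R$ with $x_e$ set to zero, and let $a,b,g,w,u,v$ be the same quantities computed from $R^e$. Define
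$$\rho=\rho_e(z)=n^{-1/2}+|w|+|u|+|v|,\qquad\omega=\rho+|s| .$$
Then $\rho$ does not depend on $x_e$, and $\omega\lesssim1$. By (9) and (12),
$$\omega\lesssim n^{-1/2}+|\hat w|+|\hat u|+|\hat v|+|s|,\qquad\mathbb E\omega^6\lesssim M_6n^{-3}.\tag{13}$$

Define
$$\xi_e(z)=\bar s\hat w+\frac{\hat a\hat g}n+\frac{\alpha\hat w\hat v}n-\frac{\hat g(\bar\gamma\hat a\hat u+\bar\gamma\hat w\hat b+\gamma\hat a\hat v)}{n^{3/2}}+\frac{\kappa\hat a\hat b\hat g^2}{n^2},$$
$$\tau_e(z_1,z_2)=\frac{(1+\alpha)\hat w_1\hat v_2}n-\frac{\bar\gamma\hat w_1\hat b_2\hat g_2+\hat a_1\hat g_1(\bar\gamma\hat u_2+\gamma\hat v_2)}{n^{3/2}}+\frac{\kappa\hat a_1\hat g_1\hat b_2\hat g_2}{n^2},$$
$$\delta_e(z)=\int_0^1\big(\bar sU^{[t]}_{ij}+sV^{[t]}_{ji}\big)\,dt ,$$
where $[t]$ means that $x_e$ is replaced by $tx_e$. Let $W_e$ be $W$ with $x_e$ set to zero. Differentiating $\operatorname{tr}f(\mathsf X^*T\mathsf X)$ along this interpolation gives
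$$W-W_e=\langle f',\delta_e\rangle.\tag{14}$$

**Lemma 5.** We have
$$|\xi_e|+|\delta_e|\lesssim n^{-1/2}(1+|x_e|)^2\rho_e,\qquad|\tau_e|\lesssim n^{-1}(1+|x_e|)^2\rho_e(z_1)\rho_e(z_2),\tag{15}$$
$$\sum_e\mathbb E|\mathbb E_e\xi_e|+\sum_e\mathbb E\big|\mathbb E_e[\xi_e(z_1)\delta_e(z_2)-\tau_e]\big|\lesssim\frac{M_6}n.\tag{16}$$

*Proof.* By (9), $\hat w,\hat u,\hat v$ are $O(\omega)$, also along the interpolation. Since $n^{-1/2}\le\omega\le(1+|x_e|)\rho$, this gives (15).

Let $J$ and $\mathsf r$ be the blocks of $\mathcal J$ and $R^e$ on the indices $\{i,p+j\}$:
$$J=\begin{pmatrix}0&s\\\bar s&0\end{pmatrix},\qquad\mathsf r=\begin{pmatrix}b&u\\v&g\end{pmatrix},\qquad J\mathsf r=\begin{pmatrix}sv&sg\\\bar sb&\bar su\end{pmatrix}.$$
Iterating (9) gives
$$(\hat a,\hat w)=(a,w)\sum_{k=0}^4(-J\mathsf r)^k+O(|s|^5),$$
and likewise for the rows $(\hat b,\hat u)$ and $(\hat v,\hat g)$. Each of $s,w,u,v$ has modulus at most $\omega$. Multiplying out,
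$$\begin{aligned}
\hat w&=w-ags-wu\bar s+g(au+wb)|s|^2+agvs^2-abg^2|s|^2s+O(\omega^5),\\
\hat a&=a-avs-wb\bar s+abg|s|^2+O(\omega^4),\\
\hat g&=g-gvs-gu\bar s+bg^2|s|^2+O(\omega^4),\\
\hat u&=u-bgs+O(\omega^3),\qquad\hat v=v-bg\bar s+O(\omega^3),\qquad\hat b=b+O(\omega^2).
\end{aligned}$$
Recall that $n^{-1/2}\le\omega$. Up to errors $O(\mathbb E_e\omega^6)$,
$$\begin{aligned}
\mathbb E_e[\bar s\hat w]&=-\frac{ag}n-\frac{\alpha wu}n+\frac{g(\bar\gamma au+\bar\gamma wb+\gamma av)}{n^{3/2}}-\frac{M_4abg^2}{n^2},\\
\mathbb E_e\frac{\hat a\hat g}n&=\frac{ag}n+\frac{2abg^2}{n^2},\qquad\qquad\mathbb E_e\frac{\alpha\hat w\hat v}n=\frac{\alpha wv}n+\frac{\alpha abg^2}{n^2}.
\end{aligned}$$
To the same accuracy, $\mathbb E_e$ acts on the last two terms of $\xi_e$ by removing the hats. Since $\alpha u=\alpha v$ and $\kappa=M_4-2-\alpha$, all main terms cancel. So $\mathbb E_e\xi_e=O(\mathbb E_e\omega^6)$.

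The same expansions give
$$\xi_e=\bar sw-ag(|s|^2-n^{-1})+O(\omega^4),\qquad\delta_e=\bar su+sv-bg|s|^2+O(\omega^4),$$
and the main terms here are $O(\omega^2)$. Hence, up to $O(\mathbb E_e[\omega_1^6+\omega_2^6])$,
$$\mathbb E_e[\xi_e(z_1)\delta_e(z_2)]=\frac{(1+\alpha)w_1v_2}n-\frac{\bar\gamma w_1b_2g_2+a_1g_1(\bar\gamma u_2+\gamma v_2)}{n^{3/2}}+\frac{(M_4-1)a_1g_1b_2g_2}{n^2}.$$
To the same accuracy this equals $\mathbb E_e\tau_e$. Indeed, the first term of $\tau_e$ contributes $(1+\alpha)(w_1v_2/n+a_1g_1b_2g_2/n^2)$, the other terms lose their hats, and $1+\alpha+\kappa=M_4-1$.

Summing over the $pn$ entries and using (13) proves (16). ∎

## 4. Concentration

We use two forms of the Efron–Stein inequality [5, Theorem 3.1]:
$$\operatorname{Var}\Psi\le\sum_e\mathbb E|\Psi-\Psi_e|^2,\qquad\operatorname{Var}\Psi\le\sum_e\mathbb E(\Psi-\Psi_e')_+^2 .$$
In the first, $\Psi_e$ is any variable not depending on $x_e$. In the second, $\Psi$ is real and $\Psi_e'$ is obtained by resampling $x_e$.

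For a square matrix $N$ of size $p+n$, put
$$\operatorname{off}_eN=|N_{i,p+j}|^2+|N_{p+j,i}|^2,\qquad\operatorname{dg}_eN=|N_{ii}|^2+|N_{p+j,p+j}|^2 .$$
Suppose $\tilde R$ arises by adding $t$ to the entry $e$ of $\mathsf X$. By (9), $\tilde R-R=-R\mathcal JR+R\mathcal J\tilde R\mathcal JR$. So for every matrix $M$,
$$|\operatorname{tr}M(\tilde R-R)|^2\lesssim|t|^2\operatorname{off}_e(RMR)+|t|^4\operatorname{dg}_e(RMR).\tag{17}$$

**Lemma 6.** For deterministic $M$, $\operatorname{Var}(\operatorname{tr}MR)\lesssim\|M\|_{\rm HS}^2/n$.

*Proof.* Put $N=RMR$, $N^e=R^eMR^e$ and $q_e=\operatorname{off}_e+n^{-1}\operatorname{dg}_e$. Apply (17) at the base point $R^e$, which is independent of $x_e$. This gives
$$\mathbb E|\operatorname{tr}M(R-R^e)|^2\lesssim n^{-1}\mathbb E\,q_e(N^e).$$
By (9), the blocks on $\{i,p+j\}$ satisfy $[N^e]=(I+\mathsf rJ)[N](I+J\mathsf r)$. On the event $\{|x_e|\le2\}$ we have $\|J\|\le2n^{-1/2}$, and hence $q_e(N^e)\lesssim q_e(N)$. This event is independent of $N^e$ and has probability at least $3/4$. So $\mathbb Eq_e(N^e)\lesssim\mathbb Eq_e(N)$.

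Finally, $\sum_eq_e(N)\le C\|N\|_{\rm HS}^2\lesssim\|M\|_{\rm HS}^2$. The first Efron–Stein inequality finishes the proof. ∎

**Lemma 7.** There is a random variable $\Psi^*(z)\ge\sum_e\rho_e(z)^4$ with $\mathbb E\Psi^*\lesssim1$ and $\operatorname{Var}\Psi^*\lesssim M_6/n$.

*Proof.* By (13), we may take $\Psi^*$ to be a deterministic $O(1)$ multiple of
$$1+\sum_e|s_e|^4+\sum_{i,j}\big(|(AU)_{ij}|^4+|U_{ij}|^4+|V_{ji}|^4\big).$$
The bound on the mean follows from (12). Since $|s_e|\le1$, we have $\operatorname{Var}\sum_e|s_e|^4\le pn\,\mathbb E|s|^6\le LM_6/n$. It remains to treat $\Psi=\sum_{i,j}|(AU)_{ij}|^4$, because the other two sums are the case $A=I$ at $z$ and at $\bar z$.

The function $\Psi$ is convex in $R$. Thus
$$\Psi(R)-\Psi(\tilde R)\le\operatorname{Re}\operatorname{tr}M(R-\tilde R),$$
where the gradient $M$ depends only on $R$ and satisfies
$$\|M\|_{\rm HS}^2\lesssim\Omega:=\sum_{i,j}|(AU)_{ij}|^6 .$$
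Let $\Theta$ be the largest row or column sum of the array $(|s_e|^4)$. Apply the second Efron–Stein inequality and (17) with $t=s_e'-s_e$, where $s_e'$ is the resampled entry. We have $|t|\le2$, and the average of $|t|^4$ over $s'_e$ is at most $8|s_e|^4+8Ln^{-2}$. Hence
$$\operatorname{Var}\Psi\lesssim\mathbb E\big[(1+\Theta)\|RMR\|_{\rm HS}^2\big]\lesssim\mathbb E[(1+\Theta)\Omega].$$

Let $\zeta$ be one row or column sum. Since $n^u\le1+nu$ on $[0,1]$, independence gives $\mathbb En^\zeta\le\exp(n\mathbb E\zeta)\le C$. Therefore $\mathbb E(\zeta-3)_+\le\mathbb En^{\zeta-3}\le Cn^{-3}$, and so $\mathbb E(\Theta-3)_+\le Cn^{-2}$.

We also have $\Omega\le p\|AU\|^6\lesssim n$, and $\mathbb E\Omega\lesssim M_6/n$ by (12). Thus
$$\mathbb E[(1+\Theta)\Omega]\le4\,\mathbb E\Omega+\mathbb E[(\Theta-3)_+\Omega]\lesssim M_6/n.\qquad∎$$

Put $\Pi=-T(I+mT)^{-1}$ and $Q=U\mathsf X^*$. Directly from the definitions,
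$$P=(Q-I)T,\qquad\operatorname{tr}Q=n(1+z\hat m),\qquad\sum_e\Big(\bar s\hat w+\frac{\hat a\hat g}n\Big)=\operatorname{tr}A(Q+\hat mP).\tag{18}$$

**Lemma 8.** Let $\mathbf 1\in\mathbb R^n$ be the vector of ones, and let $\mathbf c\in\mathbb C^p$ be deterministic. Then:

(a) $\mathbb E|\operatorname{tr}A(P-\Pi)|^2+n^2\,\mathbb E|\hat m-m|^2\lesssim1$;

(b) $\sum_i\mathbb E|(A(P-\Pi))_{ii}|^2+\sum_j\mathbb E|G_{jj}-m|^2\lesssim1$;

(c) $\mathbb E|\mathbf c^{\mathsf T}U\mathbf 1|^2\lesssim\|\mathbf c\|^2$.

*Proof.* Lemma 6 gives the required bounds for all the variances, so only the means need attention.

Let $m_*=\mathbb E\hat m$, and first let $\|A\|\le1$. The last three terms of $\xi_e$ sum over $e$ to $O(1)$ deterministically. For the term with prefactor $n^{-3/2}$, this holds because the sums are bilinear forms of matrices of norm $O(1)$ in vectors of norm $O(\sqrt n)$. So (16) and (18) give
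$$|\mathbb E\operatorname{tr}A(Q+\hat mP)|\lesssim1+M_6/n\lesssim1 .$$
By Lemma 6 we may replace $\hat m$ by $m_*$ here. The bound is uniform in $A$, so duality gives, in the trace norm,
$$\|(\mathbb EQ)(I+m_*T)-m_*T\|_{\rm tr}\lesssim1 .$$
By (10) and (18),
$$\|\mathbb EQ-m_*T(I+m_*T)^{-1}\|_{\rm tr}+\|\mathbb EP+T(I+m_*T)^{-1}\|_{\rm tr}\lesssim1.\tag{19}$$

The expected spectral measure of $\mathsf X^*T\mathsf X$ has mean $n^{-1}\operatorname{tr}T\le L^2$. Hence $|m_*|\ge|\operatorname{Im}m_*|\ge c\eta$. Taking the trace in the first bound of (19) and dividing by $nm_*$, we find that
$$z_*:=-\frac1{m_*}+\frac1n\operatorname{tr}T(I+m_*T)^{-1}\quad\text{satisfies}\quad|z_*-z|\lesssim\frac1n .$$
If $|z_*-z|\le\eta/2$, uniqueness in (1) gives $m_*=m(z_*)$, so $|m_*-m|\le4\eta^{-2}|z_*-z|$. Otherwise the same inequality follows from $|m_*-m|\le2/\eta$.

Thus $|m_*-m|\lesssim1/n$, and (19) gives $\|\mathbb EP-\Pi\|_{\rm tr}\lesssim1$. Since $\mathbb EG_{jj}=m_*$ by exchangeability, (a) and (b) follow.

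For (c), use (11), the identity $\mathbb E[P^{(j)}\mathsf x_j]=0$, and Cauchy–Schwarz:
$$|\mathbb E\,\mathbf c^{\mathsf T}U\mathbf e_j|=\big|\mathbb E[(G_{jj}-m_*)\,\mathbf c^{\mathsf T}P^{(j)}\mathsf x_j]\big|\lesssim n^{-1/2}\cdot n^{-1/2}\|\mathbf c\| .$$
Now sum over $j$. ∎

## 5. Summing the one-entry terms

**Lemma 9.** Choose $A=A(z)=-\frac{m'}m(I+mT)^{-1}$ in $\xi_e(z)$, and $A=A(z_1)$ in $\tau_e$. Then, for parameters in $\mathcal D$,
$$\sum_e\xi_e=n(\hat m-m)-\beta+O_1(1/n),\qquad\sum_e\tau_e=\Gamma+O_1(1/n).$$

*Proof.* We first estimate the three kinds of sum that occur.

*(i) Two off-diagonal factors.* Since $U_1V_2=(P_1-P_2)/(z_1-z_2)$, we claim that
$$\sum_e\hat w_1\hat v_2=\operatorname{tr}AU_1V_2=\operatorname{tr}A\frac{\Pi_1-\Pi_2}{z_1-z_2}+O_1(1).$$
The error is the divided difference of $h(\zeta)=\operatorname{tr}A(P(\zeta)-\Pi(\zeta))$, with $A$ held fixed. If $|z_1-z_2|\ge\eta_1/2$, apply Lemma 8(a) directly. Otherwise write the error as
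$$\frac1{2\pi\mathrm i}\oint_{|\zeta-z_1|=3\eta_1/4}\frac{h(\zeta)\,d\zeta}{(\zeta-z_1)(\zeta-z_2)}$$
and apply Lemma 8(a) on the circle. This includes the case $z_1=z_2$.

*(ii) One off-diagonal factor.* Each sum with prefactor $n^{-3/2}$ has the form $\mathbf a^{\mathsf T}N\mathbf g$. Here $N$ is one of $AU,U,V^{\mathsf T}$, the vector $\mathbf a$ is the diagonal of $AP$ or $P$, and $\mathbf g$ is the diagonal of $G$. Each factor is evaluated at its own spectral parameter.

Let $\mathbf a^\circ$ be the corresponding diagonal of $A\Pi$ or $\Pi$. Then
$$\mathbf a^{\mathsf T}N\mathbf g=(\mathbf a-\mathbf a^\circ)^{\mathsf T}N\mathbf g+(\mathbf a^\circ)^{\mathsf T}N(\mathbf g-m\mathbf 1)+m\,(\mathbf a^\circ)^{\mathsf T}N\mathbf 1 .$$
We have $\|N\|\lesssim1$ and $\|\mathbf a^\circ\|+\|\mathbf g\|\lesssim\sqrt n$. By Lemma 8(b) and (c), each term is $O_1(\sqrt n)$. For $N=V^{\mathsf T}$, use $V(z)=U(\bar z)^*$. So the terms containing $\gamma$ contribute $O_1(1/n)$.

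*(iii) Only diagonal factors.* We have
$$\sum_i(AP_1)_{ii}(P_2)_{ii}=\sum_i(A\Pi_1)_{ii}(\Pi_2)_{ii}+O_1(1),\qquad\sum_j(G_1)_{jj}(G_2)_{jj}=nm_1m_2+O_1(1).$$
To see this, expand around the deterministic values. The linear errors are traces against deterministic matrices of norm $O(1)$, which Lemma 8(a) controls. The quadratic errors are controlled by Lemma 8(b) and Cauchy–Schwarz. Both sums are $O(n)$ deterministically, so the error in their product is $O_1(n)$.

*The main terms.* By (18), $Q+mP=Q(I+mT)-mT$, and by (1), $\operatorname{tr}S=n(1+zm)$. Hence
$$\operatorname{tr}(I+mT)^{-1}(Q+mP)=nz(\hat m-m).$$
Equation (1) and its derivative give
$$z+\frac1n\operatorname{tr}(I+mT)^{-1}\Pi=-\frac1m+\frac mn\operatorname{tr}T^2(I+mT)^{-2}=-\frac m{m'} .$$
With our choice of $A$, these identities and Lemma 8(a) yield
$$\operatorname{tr}A(Q+\hat mP)=n(\hat m-m)+(\hat m-m)\operatorname{tr}A(P-\Pi)=n(\hat m-m)+O_1(1/n).$$

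Next, $m\Pi=-S$, $mA\Pi=S'$ and $\Pi'=m'T^2(I+mT)^{-2}$. By (i)–(iii), the remaining terms of $\sum_e\xi_e$ equal, up to $O_1(1/n)$,
$$\frac\alpha n\operatorname{tr}A\Pi'+\frac{\kappa m^2}n\sum_i(A\Pi)_{ii}\Pi_{ii}=-\beta .$$
This proves the first claim.

Similarly,
$$\sum_e\tau_e=\frac{1+\alpha}n\operatorname{tr}A_1\frac{\Pi_1-\Pi_2}{z_1-z_2}-\frac\kappa n\sum_iS'_{ii}(z_1)S_{ii}(z_2)+O_1(1/n).$$
By (2),
$$\frac1n\operatorname{tr}A_1\frac{\Pi_1-\Pi_2}{z_1-z_2}=-\frac{m_1'}{m_1}\,\frac{m_1-m_2}{z_1-z_2}\,\frac1n\operatorname{tr}T^2(I+m_1T)^{-2}(I+m_2T)^{-1}=-\frac{\partial_{z_1}\mathfrak a}{1-\mathfrak a}.$$
This proves the second claim. ∎

## 6. Proof of Theorem 1

### 6.1 Bounded entries

Assume (7), and take $A$ as in Lemma 9. Put
$$\Xi_e=\langle f,\xi_e\rangle,\qquad\mathcal T_e=\langle f\otimes f',\tau_e\rangle,\qquad Y_e=C_1\sqrt n\int\rho_e\,d\nu .$$
We apply Lemma 4 with $h=1/(n\sigma)$ to the variables
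$$\frac{W-\mu}\sigma,\qquad\frac{W_e-\mu}\sigma,\qquad\frac{\Xi_e}\sigma,\qquad\frac{\mathcal T_e}{\sigma^2}.$$
If $C_1=C_1(L)$ is large, then $Y_e\ge1$, and the pointwise hypotheses follow from (8), (14) and (15). By (8), (14), (16) and Lemma 9,
$$r\le C(\sigma^{-1}+\sigma^{-2})M_6/n .$$

Jensen's inequality gives $\Sigma\le\sigma^{-2}\Sigma_0$, where $\Sigma_0=C_1^4\int\Psi^*\,d\nu$. The density of $\nu$ absorbs the factor $\eta^{-\ell}$ in Lemma 7. Hence $\mathbb E\Sigma_0\le C$ and $\operatorname{Var}\Sigma_0\le CM_6/n$.

Take $K=\sigma^{-2}(\mathbb E\Sigma_0+1)$. Since $(t-1)_+\le t^2$,
$$\mathbb E(\Sigma-K)_+\le\sigma^{-2}\operatorname{Var}\Sigma_0\le C\sigma^{-2}M_6/n .$$
As $\sigma\le C$, Lemma 4 gives
$$\Delta\Big(\frac{W-\mu}\sigma\Big)\le\frac{CM_6}{\sigma^3n}.\tag{20}$$

### 6.2 Truncation

Now drop (7), and let $\varepsilon=\mathbb E[|x|^4\min(1,|x|^2/n)]$. The inequality $t^2\min(1,t)\ge(t-\frac12)/4$ for $t\ge0$ shows that $\varepsilon\ge1/(8n)$.

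We may assume $\varepsilon\le c\sigma^3$ for a small $c=c(L)$, since otherwise the theorem is trivial. Then $\varepsilon$ and $\varepsilon/\sigma^2$ are small, and $n\ge2$.

Let $x^\circ=x1_{\{|x|\le\sqrt n/2\}}$. Since $\mathbb E[|x|^41_{\{|x|>\sqrt n/2\}}]\le4\varepsilon$,
$$\mathbb P(x^\circ\ne x)\le C\varepsilon n^{-2},\qquad|\mathbb Ex^\circ|\le C\varepsilon n^{-3/2},\qquad\mathbb E|x-x^\circ|^2\le C\varepsilon n^{-1}.$$
Regard $x$ as a vector in $\mathbb R$ or $\mathbb R^2$, with covariance $1$ or $\frac12I_2$. The covariance of $x^\circ$ differs from this by at most $C\varepsilon/n$. So there is a real-linear map $\mathcal L$ with $\|\mathcal L-I\|\le C\varepsilon/n$ such that $\tilde x=\mathcal L(x^\circ-\mathbb Ex^\circ)$ has the same mean and covariance as $x$.

Then $|\tilde x-x^\circ|\le C\varepsilon(1+|x^\circ|)/n$. Consequently
$$|\tilde x|\le\sqrt n,\qquad\big|\mathbb E|\tilde x|^4-M_4\big|\le C\varepsilon,\qquad\mathbb E|\tilde x|^6\le Cn\varepsilon .$$

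Apply this transformation to every entry, and mark the resulting quantities with a tilde. Both $\mu$ and $\sigma^2$ are affine in $\kappa$ with bounded coefficients, so $|\tilde\mu-\mu|+|\tilde\sigma^2-\sigma^2|\le C\varepsilon$. By (20), with $L+1$ in place of $L$,
$$\Delta\big((\tilde W-\tilde\mu)/\tilde\sigma\big)\le C\varepsilon/\sigma^3 .$$

It remains to compare $W$ and $\tilde W$. The function $t\mapsto f(t^2)$ is $C$-Lipschitz. The Hoffman–Wielandt inequality for singular values and Cauchy–Schwarz therefore give $|W-\tilde W|\le C\|X-\tilde X\|_{\rm HS}$.

By a union bound and Chebyshev's inequality, outside an event of probability at most $C\varepsilon+Cn^{-2}$ no entry is truncated and $\|X\|_{\rm HS}^2\le pn+n^2$. In that case $\|X-\tilde X\|_{\rm HS}\le C\varepsilon$. Hence $\mathbb P(|W-\tilde W|>C\varepsilon)\le C\varepsilon$.

Since $\Phi'(t)$ and $t\Phi'(t)$ are bounded, we conclude that
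$$\Delta\Big(\frac{W-\mu}\sigma\Big)\le C\varepsilon\,(1+\sigma^{-1}+\sigma^{-2}+\sigma^{-3})\le\frac{C\varepsilon}{\sigma^3}.\qquad∎$$

## 7. Proofs of Corollary 2 and Proposition 3

We use two known facts from [2]. Let $\mathcal O$ be a neighbourhood of $\mathcal I$.

- For large $n$, $\operatorname{supp}F\subset\mathcal O$.
- Suppose the entries are i.i.d., standardised, have bounded fourth moments, and are bounded by $\epsilon_n\sqrt n$ with $\epsilon_n\to0$. Then the probability that $B$ has an eigenvalue outside $\mathcal O$ is $o(n^{-k})$ for every $k$ [2, (1.9a), (1.9b)].

### Proof of Corollary 2

*The rate.* We have
$$\varepsilon\le n^{2-q/2}\,\mathbb E\big[|x|^q\min(1,|x|/\sqrt n)^{6-q}\big].$$
This is $O(1/n)$ if $q=6$ and $o(n^{2-q/2})$ if $q<6$. So Theorem 1 gives the claimed rates for $\chi f$.

Choose $\epsilon_n\to0$ so slowly that $\epsilon_n^{-q}\,\mathbb E[|x|^q1_{\{|x|>\epsilon_n\sqrt n\}}]\to0$. With probability $1-o(n^{2-q/2})$, no entry exceeds $\epsilon_n\sqrt n$ in modulus. Standardising the entries truncated at this level changes $T^{1/2}X/\sqrt n$ by a factor $1+o(1)$ and by a matrix of norm $o(1)$.

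The two facts above now show that, with probability $1-o(n^{2-q/2})$, the spectrum of $B$ and the support of $F$ both lie in $\{\chi=1\}$. On that event $f$ and $\chi f$ give the same $W$. This proves the rates.

*The contour formulas.* For each eigenvalue $t$ of $T$, the function $-1/(z(1+tm))$ has positive imaginary part on $\mathbb C^+$. By (1), the average of these $p$ functions is the Stieltjes transform of $F$. So their imaginary parts tend to zero on $\mathbb R\setminus\operatorname{supp}F$, and each extends across this set by reflection.

By (1) and (2), the functions $m,1/m,S,\beta,\Gamma$ are therefore holomorphic off $\operatorname{supp}F\cup\{0\}$. If $0\notin\mathcal I$, we take the cutoff and the contours in $\{\operatorname{Re}z>0\}$. For analytic $f$, deforming the line integrals turns $\langle\chi f,h\rangle$ into $-\frac1{2\pi\mathrm i}\oint fh\,dz$, and likewise for $(\chi f)'$. This gives the formula for $\mu$.

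By (2),
$$\mathfrak a(z,\bar z)=1-|m(z)|^2\Big(\int|\lambda-z|^{-2}\,d\underline F(\lambda)\Big)^{-1}<1 .$$
Cauchy–Schwarz then gives $|\mathfrak a(z_1,z_2)|<1$ on the contours. Thus the bracket in (3) is single-valued, and its $z_1$-derivative is $\Gamma$. Integrating by parts in $z_1$ gives the formula for $\sigma^2$. ∎

### Proof of Proposition 3

Here $W=n^{-1}\sum_e(|x_e|^2-1)$. At infinity, $S=-T/z+O(z^{-2})$ and $\beta=O(z^{-3})$. So (3) gives $\mu=0$ and $\sigma^2=1+\alpha+\kappa=M_4-1$. Therefore $W/\sigma=n^{-1}\sum_e\zeta_e$, where the $\zeta_e=(|x_e|^2-1)/\sigma$ are $n^2$ i.i.d. standardised variables.

(1) For real Gaussian $x$, the variable $\zeta_e$ has a density and third moment $\sqrt8$. The classical one-term Edgeworth expansion gives, uniformly in $t$,
$$\mathbb P(W/\sigma\le t)-\Phi(t)=\frac{\sqrt8}{6n}(1-t^2)\Phi'(t)+o(1/n).$$
The main term is largest in modulus at $t=0$, where it equals $1/(3\sqrt\pi\,n)$.

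(2) Put $u_n=n(2+\log n)$ and $\pi_n=\mathbb P(\zeta_e>u_n)$. Chebyshev's inequality gives $n^2\pi_n\le1/4$. Consider the disjoint events
$$\Big\{\zeta_e>u_n,\quad\max_{e'\ne e}\zeta_{e'}\le u_n,\quad\sum_{e'\ne e}\zeta_{e'}\ge-2n\Big\}.$$
By independence, a union bound and Chebyshev's inequality, each has probability at least $\pi_n(1-\frac14-\frac14)$. Each implies $W/\sigma>\log n$. Hence
$$\tfrac12n^2\pi_n\le1-\Phi(\log n)+\Delta_n=O(n^{-\theta}).$$
So $\mathbb P(\zeta_e>n(2+\log n))=O(n^{-2-\theta})$. It follows that $|x|^2$ has finite moments of every positive order below $2+\theta$. ∎
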